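\documentclass[final]{siamltex}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{Singularity confinement and a finite test for the Laurent property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study recurrences $S_{n+k}S_n=P(S_{n+1},\dots,S_{n+k-1})$ of arbitrary order. When the polynomial $P$ has a constant or a linear term, we prove that the Laurent property is equivalent to each of three conditions: an explicit finite number of terms are Laurent polynomials; all singularities are confined without poles; the recurrence comes from an automorphism of an affine variety. The equivalence with confinement was known in order two. As consequences, the solutions obey a Skolem--Mahler--Lech theorem, and in the integral case the solution with initial values $1$ is purely periodic modulo every integer. For the quadratic recurrences of Somos type, we show that the Laurent property is decidable and forces confinement up to a gauge transformation.
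\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{}{Singularity Confinement and the Laurent Property}

\section{Introduction}
The Laurent property and singularity confinement \cite{GRP} both express unexpected cancellations in a rational recurrence, and they are often found together \cite{Hone,KMMT}. The usual setting for the Laurent property is the recurrence
\begin{equation}\label{rec}
S_{n+k}S_n=P(S_{n+1},\dots,S_{n+k-1}),
\end{equation}
where $k\ge2$ and $P\in\C[x_1,\dots,x_{k-1}]$ is nonzero, of degree at most $D$ with $D\geq1$. The initial values $S_0,\dots,S_{k-1}$ are indeterminates, and free parameters in $P$ may be treated as algebraically independent complex numbers. The recurrence has the \emph{Laurent property} if every $S_n$ with $n\ge0$ lies in
\[
L=\C[S_0^{\pm1},\dots,S_{k-1}^{\pm1}].
\]

Several sufficient conditions are available. They include Hickerson's coprimality argument for Somos sequences (see \cite{Gale}), the Caterpillar Lemma of Fomin and Zelevinsky \cite{FZ}, and the period 1 seeds \cite{ACH} of Laurent phenomenon algebras \cite{LP}. Chang, Hu and Xin \cite{CHX} asked for other ways to see the Laurent property, or a stronger one. For Somos-4, Somos-5 and the extended $A_1$ $Q$-system they found Hankel determinant formulae, which compute $S_n$ without dividing by later terms.

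Much less is known about necessary conditions. For $k=2$ they were found by Speyer (see \cite{Musiker}) when $P(0)\neq0$ and by Hone \cite{Hone} in general. Hone showed that if $x_1^2$ does not divide $P$, the Laurent property amounts to immediate confinement of the singularities. If $x_1^2$ divides $P$ and $P$ is not a monomial, the Laurent property holds and confinement fails. He proposed extending this connection to higher order. There the existence of a period 1 seed is not necessary for the Laurent property, even for $P=1+x_1+x_2$ \cite{ACH}.

In this paper we give a necessary and sufficient condition in every order, under the hypothesis which for $k=2$ is exactly Hone's. No irreducibility, coprimality or positivity is assumed.

Let $T=(\C^*)^k$, and let $\varphi$ be the birational map of $T$ which sends $(S_0,\dots,S_{k-1})$ to $(S_1,\dots,S_k)$. A \emph{singularity} of \eqref{rec} is an irreducible factor $h$ of $P(S_1,\dots,S_{k-1})$ in $L$. Its \emph{pattern} is the sequence $g_n=\ord_hS_n$, so that $g_0=\dots=g_{k-1}=0$ and $g_k>0$. The singularity is \emph{confined without poles} if, for some $s>k$,
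\[
g_s=\dots=g_{s+k-1}=0\qquad\text{and}\qquad g_n\ge0\quad(0\le n<s).
\]
One usually also requires that the lost degree of freedom is recovered, that is, that $\varphi^s$ maps $\{h=0\}$ birationally onto a hypersurface. By Lemma \ref{state} this is automatic.

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $P$ has a nonzero constant or linear term. Then the following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item The recurrence \eqref{rec} has the Laurent property.
\item $S_n\in L$ for $0\le n\le(5kD)^{k+1}$.
\item Every singularity is confined without poles.
\item There is an affine variety $X$, containing $T$ as a dense open subset, such that $\varphi$ extends to an automorphism of $X$ and $S_0$ to a regular function on $X$.
\end{enumerate}
When they hold, $S_n\in L$ for all negative $n$ as well.
\end{theorem}

Statement (ii) decides the Laurent property by a finite computation. Statement (iv) says that the divisions in \eqref{rec} can always be removed. Indeed, choose generators $u=(u_1,\dots,u_r)$ of the coordinate ring of $X$ with $u_1=S_0$. They lie in $L$, and there is a polynomial map $\Psi:\C^r\to\C^r$ such that $S_n$ is the first coordinate of $\Psi^n(u)$ for all $n\ge0$. For the extended $A_1$ $Q$-system $S_{n+2}S_n=S_{n+1}^2+\beta$, such a map is given by the known linearization \cite{Hone,CHX}:
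\[
u=\Bigl(S_0,\ S_1,\ \frac{S_0^2+S_1^2+\beta}{S_0S_1}\Bigr),\qquad \Psi(x,y,z)=(y,\ yz-x,\ z).
\]
The theorem provides $\Psi$ whether or not the recurrence is integrable.

The Somos recurrences have no term of degree less than two, and they need a separate statement. We say that $P$ is of \emph{Somos type} if it is a quadratic form in which $x_ax_b$ occurs exactly when $x_{k-a}x_{k-b}$ does. This includes Somos-$k$ with arbitrary coefficients. A \emph{gauge} is an integer sequence $(\gamma_n)_{n\in\Z}$ with
\begin{equation}\label{gauge}
\gamma_{n+k}+\gamma_n=\gamma_{n+a}+\gamma_{n+b}\quad\text{for every monomial $x_ax_b$ of $P$}.
\end{equation}
Thus $S_n\mapsto c^{\gamma_n}S_n$ preserves \eqref{rec}. A singularity is \emph{confined up to gauge} if, for some $s>k$, the numbers $g_s,\dots,g_{s+k-1}$ are consecutive terms of a gauge.

\begin{theorem}\label{somos}
Let $P$ be of Somos type. If \eqref{rec} has the Laurent property, then every singularity is confined up to gauge. Moreover, there is an algorithm which, given such a $P$ with algebraic coefficients, decides whether the Laurent property holds.
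\end{theorem}

The third result concerns numerical solutions. For a recurrence with the Laurent property, let $s_n$ denote the value of the Laurent polynomial $S_n$ at given nonzero numbers $s_0,\dots,s_{k-1}$. Robinson \cite{Robinson} proved that the Somos-4 and Somos-5 sequences are periodic modulo every integer. In the setting of Theorem \ref{main}, such periodicity follows from the Laurent property alone.

\begin{theorem}\label{arith}
Suppose that $P$ has a nonzero constant or linear term and that \eqref{rec} has the Laurent property.
\begin{enumerate}[\rm(a)]
\item For any nonzero complex initial values and any polynomial $G$, the set of $n\ge0$ with $G(s_n,\dots,s_{n+l})=0$ is the union of a finite set and finitely many arithmetic progressions.
\item Suppose that $P$ and all $S_n$, $n\geq0$, have integer coefficients. If $m\ge2$ and $s_0,\dots,s_{k-1}$ are integers prime to $m$, then $(s_n)_{n\ge0}$ is purely periodic modulo $m$.
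\end{enumerate}
\end{theorem}

We work with the volume form preserved by $\varphi$ and with valuations of the function field, a point of view taken from Gross, Hacking and Keel \cite{GHK}. The implication (iii)$\Rightarrow$(i) is a form of the familiar coprimality argument. The new step is the converse: a singularity without poles can pass through only finitely many states at its times of cancellation, so it must return to the torus. For (iv) we use the finite generation theorem of \cite{BCHM}. A related result, the finite generation of Cox rings attached to certain upper Laurent phenomenon algebras, is due to Fei \cite[Theorem C.13]{Fei}. Here no seed is assumed to exist.

Section 2 contains the lemmas on which everything rests. Theorems \ref{main} and \ref{somos} are proved in Section 3, and Theorem \ref{arith} in Section 4.

\section{Preliminaries}
\subsection{Valuations and the invariant volume form}

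Let $F=\C(S_0,\dots,S_{k-1})$. The recurrence defines $S_n\in F^*$ for all $n\in\Z$, and $\sigma(S_n)=S_{n+1}$ defines an automorphism $\sigma$ of $F$. Write $\dlog f=df/f$ and
\[
\omega=\dlog S_0\wedge\dots\wedge\dlog S_{k-1}.
\]
Since $\dlog S_k=\dlog P(S_1,\dots,S_{k-1})-\dlog S_0$, we have $\sigma\omega=\pm\omega$.

By a \emph{valuation} $w$ we mean the order of vanishing along a prime divisor on some smooth variety with function field $F$. Rational $k$-forms also have an order along $w$, and we put
\[
A(w)=1+\ord_w\omega,\qquad w_s=w\circ\sigma^s\quad(s\in\Z).
\]
Then $A(w_s)=A(w)$. Let $\mathcal D$ be the set of valuations $\ord_h$ with $h\in L$ irreducible. They all have $A=1$.

For $f_1,\dots,f_k\in F^*$, writing each $f_i$ as a unit times a power of a uniformizer shows that
\begin{equation}\label{logpole}
\ord_w(\dlog f_1\wedge\dots\wedge\dlog f_k)\ge-1.
\end{equation}
In particular $A(w)\geq0$. Suppose that $\omega$ is regular on a smooth variety with function field $F$, and that $w$ has a center of codimension $c$ on this variety. Take local coordinates $z_1,\dots,z_k$ at the generic point of the center, the first $c$ of which vanish on it. Applying \eqref{logpole} to them gives
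\begin{equation}\label{codim}
A(w)\ge w(z_1)+\dots+w(z_k)\ge c.
\end{equation}

A vector $v\in\Z^k$ assigns weights to $S_0,\dots,S_{k-1}$. For $f\in L$, let $f_{[j]}$ be the sum of the terms of $f$ of $v$-weight $j$. The nonzero $f_{[j]}$ with least $j$ is the \emph{lowest part} of $f$. The next lemma is a standard kind of fact about toric pairs (compare \cite{GHK}); we prove the precise form we need.

\begin{lemma}\label{state}
Let $w$ be a valuation and $v=(w(S_0),\dots,w(S_{k-1}))$.
\begin{enumerate}[\rm(a)]
\item If $A(w)=0$, then $v\ne0$ and $w(f)=\min\{j:f_{[j]}\ne0\}$ for $0\neq f\in L$.
\item If $A(w)=1$, there is an irreducible $h\in L$, homogeneous for the $v$-weight, such that
\begin{equation}\label{formula}
w(f)=\min_j\bigl(j+\ord_hf_{[j]}\bigr)\qquad(0\neq f\in L).
\end{equation}
In particular $w\in\mathcal D$ if and only if $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
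If $v=0$, then $w$ has a center on $T$. By \eqref{codim}, $A(w)\ge1$, and in the case of equality the center is a hypersurface $\{h=0\}$ and $w=\ord_h$.

Let $v\ne0$. After an invertible monomial change of variables, which preserves $\omega$ up to sign, we have coordinates $t,y_1,\dots,y_{k-1}$ with $w(t)=m>0$ and $w(y_i)=0$. Let $c$ be the height of the prime ideal
\[
\mathfrak p=\{f\in\C[y^{\pm1}]:w(f)>0\}.
\]
Choose local coordinates $z_1,\dots,z_{k-1}\in\C[y^{\pm1}]$ at $\mathfrak p$, the first $c$ of which generate $\mathfrak p$ locally. Then $\omega=u\,\dlog t\wedge dz_1\wedge\dots\wedge dz_{k-1}$ with $w(u)=0$, and \eqref{logpole} gives
\begin{equation}\label{codim2}
A(w)\ge w(z_1)+\dots+w(z_{k-1})\ge c.
\end{equation}

If $c=0$, then $w$ vanishes on $\C(y)^*$. Hence $w$ is the order along $t=0$ and $A(w)=0$. By \eqref{codim2} this is the only case with $A(w)=0$, which proves (a).

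If $A(w)=1$, then $c=1$ and we may take $z_1=h$, a generator of $\mathfrak p$. Equality holds in \eqref{codim2}. Thus $w(h)=1$, $w(z_i)=0$ for $i\geq2$, and, with $\tau=t/h^m$, the form
\[
\dlog h\wedge\dlog\tau\wedge\dlog z_2\wedge\dots\wedge\dlog z_{k-1}
\]
has a pole along $w$. Its residue is therefore nonzero, so the images of $\tau,z_2,\dots,z_{k-1}$ in the residue field of $w$ are algebraically independent. On $\C(y)$ we have $w=\ord_h$, with a residue field of transcendence degree $k-2$. The image of $\tau$ is transcendental over this field. It follows that
\[
w\Bigl(\sum_if_i(y)t^i\Bigr)=w\Bigl(\sum_if_ih^{mi}\tau^i\Bigr)=\min_i(mi+\ord_hf_i),
\]
which is \eqref{formula}.
\end{proof}

When $A(w)=1$, we call $(v,h)$ the \emph{state} of $w$, with $h$ taken up to units of $L$. By \eqref{formula}, the state determines $w$.

For any $w$ with $A(w)\le1$, put $g_n=w(S_n)$ and $v_n=(g_n,\dots,g_{n+k-1})$, and define integers $e_n$ by
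\begin{equation}\label{trop}
g_{n+k}+g_n=\min_{\mathbf m}\sum_{i=1}^{k-1}m_ig_{n+i}+e_n,
\end{equation}
where $\mathbf m$ runs over the exponent vectors of $P$. We call $n$ a \emph{cancellation time} if $e_n>0$.

\begin{lemma}\label{cancel}
If $A(w)=0$, then all $e_n$ vanish. If $A(w)=1$ and $(v_n,h_n)$ is the state of $w_n$, then $0\le e_n\le D$, and at a cancellation time $h_n$ divides the lowest part of $P(S_1,\dots,S_{k-1})$ for the weight $v_n$.
\end{lemma}

\begin{proof}
The left side of \eqref{trop} is $w_n(P(S_1,\dots,S_{k-1}))$, and the minimum is the $v_n$-weight of the lowest part. Apply Lemma \ref{state} to $w_n$. In case (b) it shows that $e_n$ lies between $0$ and the multiplicity of $h_n$ in the lowest part. This part is a polynomial of degree at most $D$, so it has at most $D$ irreducible factors in $L$, counted with multiplicity.
\end{proof}

\subsection{A tropical inequality}

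Suppose that $P$ contains the monomial $x_a$, or that $P$ has a constant term and $a=1$. Wherever the $g_n$ are nonnegative, \eqref{trop} then implies
\begin{equation}\label{ineq}
g_{n+k}+g_n\le g_{n+a}+e_n.
\end{equation}
The hypothesis of Theorem \ref{main} is used only through \eqref{ineq} and the next lemma.

\begin{lemma}\label{bound}
Let $0<a<k$ and $t\ge0$, and let $I$ be an interval of $3k$ integers. Suppose that $g_n\ge0$ for $n\in I$, and that $g_{n+k}+g_n\le g_{n+a}+t$ whenever $n,n+k\in I$. Then $g_n\le4kt$ for all $n\in I$.
\end{lemma}

\begin{proof}
Put $b=k-a$.

\textit{Step 1}: We show that $g_m\le(2k-1)t$ if $[m-2a,m+2b]\subset I$. Shift the indices so that $m=0$. Then
\begin{equation}\label{centered}
g_{c-a}+g_{c+b}\le g_c+t\qquad(-a\le c\le b).
\end{equation}
The cases $c=-a$, $c=b$ and $c=0$ give
\[
2g_{b-a}\le g_{-a}+g_b+2t\le g_0+3t.
\]
Now start at $c=b-a$, and move to $c-a$ if $c>0$ and to $c+b$ if $c<0$. This walk stays in the open interval $(-a,b)$, and after $j$ moves $c\equiv-(j+2)a\pmod k$. It therefore reaches $0$ in at most $k-2$ moves. By \eqref{centered}, each move increases $g_c$ by at most $t$, so $g_0\le g_{b-a}+(k-2)t$. The two estimates together give $g_0\le(2k-1)t$.

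\textit{Step 2}: Step 1 applies to $k$ consecutive indices of $I$, with fewer than $2k$ indices left on each side. The inequalities $g_{n+k}\le g_{n+a}+t$ and $g_n\le g_{n+a}+t$ extend the bound to these indices one at a time, at a cost of $t$ each.
\end{proof}

\section{Singularity confinement and Laurent property}

\subsection{On recurrences with a constant or linear term}

We begin with the first three statements of Theorem \ref{main}. Clearly (i) implies (ii).

{\em Proof of {\rm(ii)$\Rightarrow$(iii)}.}
Let $h$ be a singularity and $w=\ord_h$. Put
\[
M=D(4kD+1)^k,\qquad \ell=2k(M+1).
\]
Since $\ell+3k\le(5kD)^{k+1}$, we have $g_n\ge0$ for $0\le n\le\ell+3k$. It suffices to find $s\in[1,\ell]$ with $v_s=0$; such an $s$ exceeds $k$ because $g_k>0$. Suppose that there is none.

Let $1\le s\le\ell$, and consider the interval $I=[s,s+3k-1]$. Lemma \ref{bound} with $t=D$ shows that the entries of $v_s$ lie in $[0,4kD]$. Also, one of $s,\dots,s+2k-1$ is a cancellation time, since otherwise the same lemma with $t=0$ would give $v_s=0$. Hence $[1,\ell]$ contains at least $M+1$ cancellation times.

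At such a time there are at most $(4kD+1)^k$ possibilities for $v_s$. For each of them, Lemma \ref{cancel} leaves at most $D$ possibilities for $h_s$. So two cancellation times $s<s'$ in $[1,\ell]$ have the same state. Then $w_s=w_{s'}$, and since $\sigma$ is invertible, $w_{s'-s}=w$. This gives $v_{s'-s}=v_0=0$, a contradiction.
\endproof

{\em Proof of {\rm(iii)$\Rightarrow$(i)}.}
For every $w=\ord_h\in\mathcal D$ there is $s\ge1$ with $v_s=0$ and $g_j\ge0$ for $0\le j<s$. If $h$ is a singularity, this is (iii). Otherwise $g_k=0$ and we take $s=1$. By Lemma \ref{state}, $w_s\in\mathcal D$.

We prove by induction on $n\geq0$ that $w(S_n)\ge0$ for all $w\in\mathcal D$. If $n<s$, this holds by the choice of $s$. If $n\geq s$, then $w(S_n)=w_s(S_{n-s})\ge0$ by the induction hypothesis. As $L$ is a unique factorization domain, $S_n\in L$.
\endproof

Next we treat the negative indices.

\begin{lemma}\label{twosided}
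If {\rm(iii)} holds, then $S_n\in L$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Let $\mathcal D^{\pm}=\{w\in\mathcal D:w_{\pm1}\notin\mathcal D\}$. By Lemma \ref{state}, $\mathcal D^+$ is given by the irreducible factors of $P(S_1,\dots,S_{k-1})$ in $L$, and $\mathcal D^-$ by those of $P(S_0,\dots,S_{k-2})$. The two sets thus have the same finite size.

Send $w\in\mathcal D^+$ to $w_s$, where $s>0$ is least with $w_s\in\mathcal D$. Then $w_s\in\mathcal D^-$. This map is injective, since $w$ is recovered by shifting $w_s$ backwards until it first lies in $\mathcal D$ again. Hence it is bijective. It follows that every $w\in\mathcal D$ satisfies $w_{-s}\in\mathcal D$ for some $s>0$, and so for arbitrarily large $s$. Taking such an $s\ge-n$ and using (i), we get $w(S_n)=w_{-s}(S_{n+s})\ge0$.
\end{proof}

\textbf{Remark}: For $k=3$ and $P=1+x_1+x_2$, the only singularity has the pattern
\[
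0,0,0,1,0,1,0,0,0,\dots.
\]
It is confined at $s=6$, although $S_3$ and $S_5$ have a common factor. So in higher order one cannot replace (iii) by immediate confinement.

\subsection{On the affine variety}

Statement (iv) implies (i), because $S_n=S_0\circ\varphi^n$ is regular on $X$ and hence on $T$. For the converse we use a special case of \cite[Theorem 1.2]{BCHM}.

\begin{lemma}[Birkar, Cascini, Hacon and McKernan]\label{bchm}
Let $Z\to Y$ be a projective birational morphism from a smooth complex variety to a normal affine variety. Let $\Theta$ be an effective $\Q$-divisor such that $(Z,\Theta)$ is Kawamata log terminal. Then
\[
\bigoplus_{m\ge0}H^0\bigl(Z,\mathcal O_Z(\lfloor m(K_Z+\Theta)\rfloor)\bigr)
\]
is a finitely generated $\C$-algebra.
\end{lemma}

The relative bigness required in \cite{BCHM} is automatic for a birational morphism. For any effective divisor $B$ on the smooth variety $Z$, the pair $(Z,\varepsilon B)$ is Kawamata log terminal when $\varepsilon>0$ is small.

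{\em Proof of {\rm(i)$\Rightarrow$(iv)}.}
Let $\mathcal V=\{w_s:w\in\mathcal D,\ s\in\Z\}$ and
\[
U=\bigcap_{s\in\Z}\sigma^s(L)=\{f\in F: w(f)\ge0\text{ for all }w\in\mathcal V\}.
\]
Then $\sigma$ is an automorphism of $U$. Since (i) implies (iii), Lemma \ref{twosided} shows that $U$ contains every $S_n$. In particular $U[(S_0\cdots S_{k-1})^{-1}]=L$. So we may take $X=\operatorname{Spec}U$, once we know that $U$ is finitely generated.

Let $Y$ be the normalization of $\operatorname{Spec}\C[S_0,\dots,S_{3k-1}]$, and let $Z\to Y$ be a projective resolution of singularities.

\textit{Step 1}: The form $\omega$ is regular on $Z$. Otherwise some prime divisor of $Z$ gives a valuation $w$ with $A(w)=0$ and $g_0,\dots,g_{3k-1}\ge0$. All $e_n$ vanish by Lemma \ref{cancel}, so $v_0=0$ by Lemma \ref{bound}. This contradicts Lemma \ref{state}(a). Thus we may take $K_Z=\operatorname{div}\omega\ge0$.

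\textit{Step 2}: Each $w\in\mathcal V$ is nonnegative on all $S_n$, so it has a center on $Y$, and by properness on $Z$. Since $A(w)=1$, inequality \eqref{codim} shows that this center is a prime divisor $E$. Then $w=\ord_E$, and $E$ is not a component of $K_Z$.

\textit{Step 3}: The varieties $Z$ and $T$ have isomorphic dense open subsets, so only finitely many prime divisors of $Z$ do not belong to $\mathcal V$. Let $B$ be their sum. By Step 2, $U$ is the ring of regular functions on $Z\setminus B$, and $B$ contains the support of $K_Z$. For small rational $\varepsilon>0$, the divisor $K_Z+\varepsilon B$ is effective with support exactly $B$. Therefore, inside $F$,
\[
U=\bigcup_{m\ge0}H^0\bigl(Z,\mathcal O_Z(\lfloor m(K_Z+\varepsilon B)\rfloor)\bigr).
\]
This is a homomorphic image of the algebra in Lemma \ref{bchm}, so it is finitely generated. Theorem \ref{main} is proved.
\endproof

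\subsection{On recurrences of Somos type}

Let $P$ be of Somos type. Lemma \ref{bound} no longer applies, and we replace it by an averaging argument which bounds the states modulo gauges. We identify a gauge $\gamma$ with the vector $(\gamma_0,\dots,\gamma_{k-1})$ that determines it. Shifts and sums of gauges are gauges. Let $\Lambda$ be the shift operator on sequences.

\begin{lemma}\label{twist}
Let $\gamma$ be a gauge.
\begin{enumerate}[\rm(a)]
\item The sequence $\gamma_n$ is a quasi-polynomial in $n$.
\item If $w$ and $w'$ have the states $(v,h)$ and $(v+\gamma,h)$, then $w'(S_n)=w(S_n)+\gamma_n$ for all $n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry, $P$ has a monomial $x_ax_b$ with $c=k-a-b\ge0$. If $c=0$, then $(\Lambda^a-1)(\Lambda^b-1)\gamma=0$. If $c>0$, the relations \eqref{gauge} for $x_ax_b$ and $x_{k-a}x_{k-b}$ give $(\Lambda^c-1)(\Lambda^k+1)\gamma=0$. In both cases the characteristic roots are roots of unity.

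(b) By induction in both directions, $S_n$ is a quotient of two $\gamma$-homogeneous elements of $L$ whose weights differ by $\gamma_n$. If $f\in L$ is $\gamma$-homogeneous of weight $j$, then \eqref{formula} gives $w'(f)=w(f)+j$.
\end{proof}

\begin{lemma}\label{alternative}
Let $h$ be a singularity, let $w=\ord_h$, and suppose that $g_n\ge0$ for all $n\ge0$. Then one of the following holds.
\begin{enumerate}[\rm(A)]
\item For some $s>k$, the vector $v_s$ is a gauge $\gamma$ with $\gamma_n\ge0$ for all $n\ge0$.
\item There are cancellation times $0\le s<s'$ such that $h_s=h_{s'}$ and $v_{s'}-v_s$ is a gauge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the number of monomials $x_ax_b$ of $P$. Sums over $ab$ will run over these monomials. Put
\[
\delta^{ab}_n=g_{n+k}+g_n-g_{n+a}-g_{n+b},\qquad R_n=\sum_{ab}(e_n-\delta_n^{ab}).
\]
By \eqref{trop} and Lemma \ref{cancel}, $\delta_n^{ab}\le e_n\le2$. So $R_n$ is a nonnegative integer and $-R_n\le\delta_n^{ab}\le2$. The symmetry of $P$ gives
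\begin{align*}
\sum_{ab}(\Lambda^k+1-\Lambda^a-\Lambda^b)
&=\frac12\sum_{ab}\bigl[(\Lambda^a-1)(\Lambda^{k-a}-1)+(\Lambda^b-1)(\Lambda^{k-b}-1)\bigr]\\
&=(\Lambda-1)^2Q(\Lambda),
\end{align*}
where $Q$ has degree $k-2$ and nonnegative coefficients. Hence $H=Q(\Lambda)g$ satisfies
\[
H_0=H_1=0,\qquad H_n\ge0,\qquad H_{n+2}-2H_{n+1}+H_n=qe_n-R_n\qquad(n\geq0).
\]
In particular $H_n$ and $R_n$ are $O(n^2)$. Multiplying by $z^n$ and summing, we find
\begin{equation}\label{abel}
q\sum_{n\ge0}e_nz^n-\sum_{n\ge0}R_nz^n=\frac{(1-z)^2}{z^2}\sum_{n\ge0}H_nz^n\ge0\qquad(0<z<1).
\end{equation}
Let $\mathcal C$ be the set of nonnegative cancellation times.

Suppose first that $\mathcal C$ is finite. Letting $z\to1$ in \eqref{abel} shows that $R_n=0$ for large $n$. Then all $\delta_n^{ab}$ vanish for large $n$. So $g$ eventually coincides with a gauge, and (A) holds.

Now suppose that $\mathcal C$ is infinite, and put $R_s^*=R_s+\dots+R_{s+k-1}$. By \eqref{abel},
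\[
\sum_{s\in\mathcal C}R_s^*z^s\le2kq\,z^{1-k}\sum_{s\in\mathcal C}z^s.
\]
Letting $z\to1$, we see that $R_s^*$ does not tend to infinity along $\mathcal C$. So there is an infinite set $\mathcal C'\subset\mathcal C$ on which the array $(\delta^{ab}_{s+n})$, $0\le n<k$, does not depend on $s$.

For $s,s'\in\mathcal C'$, the differences $g_{s'+n}-g_{s+n}$ satisfy all the relations \eqref{gauge} for $0\le n<k$. Extend the first $2k$ differences to a sequence $\gamma$ on $\Z$ by one of these relations. The defect of $\gamma$ in any other relation solves the same linear recurrence of order $k$ and has $k$ consecutive zeros, so it vanishes. Thus $v_{s'}-v_s$ is a gauge.

A gauge gives equal weight to all monomials of $P(S_1,\dots,S_{k-1})$. The lowest part of this polynomial for the weight $v_s$ is therefore the same for all $s\in\mathcal C'$. By Lemma \ref{cancel}, $h_s$ takes at most two values on $\mathcal C'$, and (B) follows.
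\end{proof}

{\em Proof of Theorem \ref{somos}.}
Whenever (B) holds, Lemma \ref{twist}(b) shows that $g_{n+d}-g_n$ is a gauge, where $d=s'-s$. Since $v_0=0$, every $v_{jd}$ is then a gauge. Together with Lemma \ref{alternative}, this proves the first assertion.

The algorithm treats each of the finitely many singularities as follows. Compute $S_n$, $g_n$ and $e_n$ successively. At a cancellation time $s$, compute $h_s$ as well. By \eqref{formula}, it is the unique irreducible factor of the lowest part whose value under $w_s$ exceeds its $v_s$-weight. Stop as soon as a negative $g_n$, or an instance of (A) or (B), appears. Condition (A) can be tested by Lemma \ref{twist}(a), and the process stops by Lemma \ref{alternative}. In case (B) the whole pattern is a known quasi-polynomial, so we can decide whether it is nonnegative for all $n\geq0$.

If a negative value is found, the Laurent property fails. Suppose that none is found for any singularity. We show by induction on $n\geq0$ that $w(S_n)\ge0$ for all $w=\ord_h\in\mathcal D$. If $h$ is a singularity which stopped at (B), this has been checked. In every other case there is $s\ge1$ such that $g_j\ge0$ for $0\leq j<s$ and $w_s$ has a state $(\gamma,h')$, where $\gamma$ is a gauge with $\gamma_j\ge0$ for $j\ge0$. (If $h$ is not a singularity, take $s=1$ and $\gamma=0$.) For $n\ge s$, Lemma \ref{twist}(b) and the induction hypothesis give
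\[
w(S_n)=w_s(S_{n-s})=\gamma_{n-s}+\ord_{h'}S_{n-s}\ge0.
\]
So the Laurent property holds.
\endproof

\section{Some arithmetic consequences}

Bell \cite{Bell} proved the following theorem. Let $\psi$ be an automorphism of an affine variety over a field of characteristic zero, $x$ a point and $W$ a closed subvariety. Then $\{n\geq0:\psi^n(x)\in W\}$ is the union of a finite set and finitely many arithmetic progressions. Theorem \ref{arith}(a) follows by applying this to the variety $X$ of Theorem \ref{main}, the point $(s_0,\dots,s_{k-1})$ and the zero set of the regular function $G(S_0,\dots,S_l)$.

The variety $X$ was constructed in characteristic zero and need not have good reduction at every prime. We prove part (b) directly, by Poincar\'e's recurrence argument over $\Q_p$. We need a standard estimate.

\begin{lemma}\label{small}
Let $f\in\Q_p[u_1,\dots,u_k]$ have degree at most $D$, and suppose that the largest absolute value of its coefficients is $1$. For $0<\varepsilon<1$, the set of $u\in\Z_p^k$ with $|f(u)|\le\varepsilon^{kD}$ has Haar measure at most $kD\varepsilon$.
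\end{lemma}

\begin{proof}
For $k=1$ we have $|f(u)|=\prod|u-\alpha|$, the product being over the roots with $|\alpha|\le1$. So $u$ lies within $\varepsilon$ of one of at most $D$ roots. For $k>1$, view $f$ as a polynomial in $u_k$. By induction, one of its coefficients has absolute value greater than $\varepsilon^{(k-1)D}$ outside a set of measure $(k-1)D\varepsilon$. Outside this set, apply the case $k=1$.
\end{proof}

{\em Proof of Theorem \ref{arith}{\rm(b)}.}
By the Chinese remainder theorem we may take $m=p^r$. Let $\mu$ be the Haar measure on $(\Q_p^*)^k$ which agrees with the additive one on $(\Z_p^*)^k$. Let $\Omega$ be the set of initial values in $(\Q_p^*)^k$ from which \eqref{rec} can be iterated forever in both directions without meeting a zero. Its complement lies in countably many hypersurfaces and has measure zero. The map $\varphi$ is a bijection of $\Omega$. It preserves $\mu$, because $x\mapsto c/x$ preserves Haar measure on $\Q_p^*$.

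\textit{Step 1}: We show that
\[
\mathcal E=\{x\in\Omega: S_0(x),\dots,S_{3k-1}(x)\in\Z_p\}
\]
has finite measure. For $x\in\Omega$, let $g_n$ be the $p$-adic valuation of $S_n(x)$, and define $e_n(x)$ by \eqref{trop}. These are nonnegative integers, since $P$ has integer coefficients.

Consider a shell, that is, the set of points $(p^{g_0}u_0,\dots,p^{g_{k-1}}u_{k-1})$ with the $g_i$ fixed and $u_i\in\Z_p^*$. On it, $e_0(x)$ is the valuation of an integer polynomial in $u$ of degree at most $D$, one of whose coefficients is a nonzero coefficient of $P$. By Lemma \ref{small}, the part of the shell where $e_0\ge t$ has measure at most $Cp^{-t/(kD)}$, with $C$ independent of the shell and of $t$.

Let $x\in\mathcal E$, and let $t=e_n(x)$ be the largest of $e_0(x),\dots,e_{2k-1}(x)$. By Lemma \ref{bound}, all of $g_0,\dots,g_{3k-1}$ lie in $[0,4kt]$. So $\varphi^n(x)$ lies in one of $(4kt+1)^k$ shells, and $e_0(\varphi^n(x))=t$. Summing over $n$ and $t$ gives
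\[
\mu(\mathcal E)\le2kC\sum_{t\ge0}(4kt+1)^kp^{-t/(kD)}<\infty.
\]

\textit{Step 2}: Let $\mathcal B$ be the set of $x\in\Omega\cap\Z_p^k$ congruent to $(s_0,\dots,s_{k-1})$ modulo $p^r$. It has positive measure, and the coordinates of its points are units. By the Laurent property,
\begin{equation}\label{cong}
S_n(x)\in\Z_p\quad\text{and}\quad S_n(x)\equiv s_n\pmod{p^r}\qquad(x\in\mathcal B,\ n\ge0).
\end{equation}
The sets $\varphi^n(\mathcal B)$, $n\ge0$, therefore lie in $\mathcal E$. They have equal positive measure, so two of them meet. Hence there are $d\ge1$ and $x\in\mathcal B$ with $\varphi^d(x)\in\mathcal B$. For every $n\ge0$, \eqref{cong} now gives
\[
s_{n+d}\equiv S_{n+d}(x)=S_n(\varphi^d(x))\equiv s_n\pmod{p^r}.
\]
This is the required periodicity.
\endproof

Step 2 also yields a statement with no condition on the terms of $P$. It applies, for example, to all Gale--Robinson recurrences with integer coefficients.

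\begin{corollary}
Suppose that $P$ has integer coefficients and that $S_n\in\Z[S_0^{\pm1},\dots,S_{k-1}^{\pm1}]$ for all $n\ge0$. Let $s_0,\dots,s_{k-1}$ be integers not divisible by the prime $p$. Then either $(s_n)_{n\geq0}$ is purely periodic modulo every power of $p$, or the product $s_ns_{n+1}\cdots s_{n+k-1}$ tends to $0$ in $\Z_p$.
\end{corollary}

\begin{proof}
Suppose that the product has valuation at most $c$ for infinitely many $n$, and let $r>c$. For these $n$, \eqref{cong} shows that $\varphi^n(\mathcal B)$ lies in the set where all coordinates have valuation in $[0,c]$. This set has finite measure and can replace $\mathcal E$ in Step 2.
\end{proof}

\section{Conclusion and discussions}

For recurrences with a constant or a linear term, the Laurent property, confinement without poles and the existence of an affine model are one and the same condition, and a bounded number of terms decides it. The class includes Dana Scott's recurrence and the Heideman--Hogan recurrences \cite{HH}, as well as non-integrable recurrences of arbitrarily high degree. For recurrences of Somos type we obtained decidability and confinement up to gauge.

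Some hypothesis on $P$ is needed. Consider
\[
S_{n+2}S_n=S_{n+1}^2(1+S_{n+1}),
\]
which belongs to Hone's non-confining family \cite{Hone}. The ratios $\rho_n=S_{n+1}/S_n$ satisfy $\rho_{n+1}=\rho_n(1+\rho_nS_n)$, so the Laurent property holds. But the pattern of $1+S_1$ is $0,0,1,2,3,\dots$, and the sequence $1,1,2,12,936,\dots$ is not purely periodic modulo $2$. Thus Theorems \ref{main} and \ref{arith}(b) both fail if terms of degree two are allowed to be the lowest.

We have no criterion for those $P$ which have no term of degree less than two and are not of Somos type. We also do not know whether the bound $(5kD)^{k+1}$ can be replaced by a polynomial in $k$ and $D$. Finally, our proof of (iv) does not exhibit generators of the ring $U$. It would be useful to read them off from the singularity patterns, since this would give division-free formulae as explicit as the determinants of \cite{CHX}.

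\end{document}
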